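\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\mathbb{R}^d}

\numberwithin{equation}{section}

\begin{document}

\title{Short proofs for universal sequences of lines in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any, Kalai, and P\'or proved that sequences of oriented lines in $\rr$ have at least $2^{d-1}-2$ universal types, and that for $d\ge 5$ only the two monotone types occur in continuous families. We give short proofs of both theorems. The first is an induction on the dimension, based on expanding a determinant along one row. With no extra work it gives more than $\frac12(2+\sqrt2)^{d-2}$ types. The second uses one-variable calculus and also covers the case $d=4$, which had remained open.
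\end{abstract}

\maketitle

\section{Introduction}\label{sec:introd}

In an increasing sequence of points on the moment curve in $\rr$, all $d+1$ tuples have the same orientation. By Ramsey's theorem, every long sequence of points in general position has a long subsequence with this property. So points have two universal types, one for each orientation.

B\'ar\'any, Kalai, and P\'or~\cite{BKP} studied the same phenomenon for lines. A generic $d-1$ tuple of oriented lines lies in $d-1$ parallel hyperplanes. The order of these hyperplanes is a permutation of $[d-1]=\{1,\ldots,d-1\}$, called the type of the tuple. A type is universal if it is shared by all $d-1$ tuples of arbitrarily long sequences. Of course there are at most $(d-1)!$ universal types. The two main theorems of \cite{BKP} say that there are at least $2^{d-1}-2$ of them, and that for $d\ge5$ only two of them survive in continuous families.

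The lower bound is proved in \cite[Sections 6--8]{BKP} with matrices of rapidly increasing entries, in the spirit of Bukh, Matou\v{s}ek, and Nivasch~\cite{BMN} and of P\'or~\cite{Por}. Such a matrix is constructed recursively, the lines are made from weighted sums of its columns, and the dominant term of every determinant is then located. We keep the idea that one term should dominate, but we add the dimensions one at a time. At each step we mark a distant point on every line and tilt the line about this point into the new dimension, each line far more steeply than the previous one. The last line of a tuple then acts like its marked point, and the other lines keep their old order. Lifting by the powers of a large number is a standard device, familiar from lexicographic triangulations~\cite{DRS}.

The proof for continuous families in \cite[Section 10]{BKP} lets two neighbouring lines merge, and we borrow this idea. There it is combined with two lemmas on linear independence, a case analysis, and the Erd\H os--Szekeres theorem on monotone subsequences. Here we project to $\R^4$ and use two lines of the family to set up coordinates. Merging then gives a differential equation that cannot hold.

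The paper is arranged as follows. Section~\ref{sec:lines} has the definitions and the lower bound, in a stronger form, and Section~\ref{sec:flats} transfers it to unoriented lines and to $k$-flats. The proof is in Section~\ref{sec:prooftyp}. In Section~\ref{sec:cont} we state the uniqueness theorem for continuous families, for every $d\ge3$, and in Section~\ref{sec:unique} we prove it. No result of \cite{BKP} is used.

\section{Oriented lines}\label{sec:lines}

We write $L=(a,v)$ for the oriented line through $a\in\rr$ with direction $v\neq0$. The {\sl heights} of the lines $L_i=(a_i,v_i)$, $i\in[d-1]$, are the numbers
\[
h_i=\det(a_i,v_1,\ldots,v_{d-1}).
\]
If $h_{\si(1)}<\ldots<h_{\si(d-1)}$, then the permutation $\si=(\si(1),\ldots,\si(d-1))$ is the {\sl type} of $L_1,\ldots,L_{d-1}$. It is not affected by moving $a_i$ along $L_i$ or by multiplying $v_i$ by a positive number. A sequence of lines is {\sl homogeneous} of type $\si$ if all of its subsequences of length $d-1$ have type $\si$. The permutation $\si$ is {\sl universal} if there are such sequences of every length.

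\begin{theorem}[{\cite[Theorem 3.2]{BKP}}]\label{th:types}
For $d\ge3$, at least $2^{d-1}-2$ permutations of $[d-1]$ are universal.
\end{theorem}

Call $\si$ an {\sl $X$-permutation} if it can be reduced to a single entry by repeatedly erasing an entry that stands at one of the two ends and is the largest or the smallest of those remaining. For instance $1324\to132\to32\to2$. Our induction gives the following.

\begin{theorem}\label{th:X}
Every $X$-permutation of $[d-1]$ is universal.
\end{theorem}

The proof is in Section~\ref{sec:prooftyp}. Theorem~\ref{th:types} follows at once. There are $2^{d-2}$ permutations of $[d-1]$ that first decrease and then increase, and for them we can always erase the largest entry. There are $2^{d-2}$ that first increase and then decrease, and for them we can always erase the smallest. Only the two monotone permutations belong to both groups. These $2^{d-1}-2$ permutations are the ``two-sided stacked'' ones of \cite{BKP}.

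Mixing the two kinds of erasure gives more. The $X$-permutations form the $X$-class of Waton~\cite{Wat}, and their number $b_m$ on $[m]$ satisfies $b_1=1$, $b_2=2$, and $b_m=4b_{m-1}-2b_{m-2}$; see Elizalde~\cite[Section 3.1]{Eli}. So the number of universal permutations of $[d-1]$ is at least
\[
b_{d-1}=\tfrac12\left((2+\sqrt2)^{d-2}+(2-\sqrt2)^{d-2}\right).
\]
For $d=3,4,5,6$ this is $2,6,20,68$, compared with $2,6,14,30$.

\section{Unoriented lines and $k$-flats}\label{sec:flats}

Theorem~\ref{th:X} also implies the other two lower bounds of \cite{BKP}. For unoriented lines a permutation is identified with its reverse. Forgetting the orientations therefore leaves at least $b_{d-1}/2\ge2^{d-2}-1$ universal types.

Next let $d=kr+1$ with $r\ge 2$. An oriented $k$-flat is given by a point $a$ and a list $B$ of $k$ independent vectors. The type of $r$ flats $(a_i,B_i)$ is the order of the numbers $\det(a_i,B_1,\ldots,B_r)$. We claim that every $X$-permutation $\pi$ of $[r]$ is universal for $k$-flats, which gives at least $b_r\ge2^r-2$ types.

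Replace each entry $j$ of $\pi$ by the block $k(j-1)+1,\ldots,kj$, written upwards or downwards so that it can be erased entry by entry when the turn of $j$ comes. The result is an $X$-permutation $\si$ of $[d-1]$. Cut a homogeneous sequence of lines of type $\si$ into groups of $k$ consecutive lines. Each group defines a flat, given by the base point of its last line and its $k$ directions. Any $r$ of these flats have type $\pi$.

\section{Proof of Theorem~\ref{th:X}}\label{sec:prooftyp}

Let $d\ge2$. A permutation $\si$ of $[d-1]$ is {\sl good} if for every $n$ there is a homogeneous sequence $L_j=(a_j,v_j)$, $j\in[n]$, of type $\si$ in $\rr$ such that the determinants $\det(v_{j_1},\ldots,v_{j_d})$, $j_1<\ldots<j_d$, are all positive or all negative.

\begin{lemma}\label{l:lift}
If a permutation $\si$ of $[d-1]$ is good, then so are

{\rm (i)} its complement $(d-\si(1),\ldots,d-\si(d-1))$, and

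{\rm (ii)} the permutations $(\si,d)$ and $(d,\si)$ of $[d]$.
\end{lemma}

{\bf Proof} of Theorem~\ref{th:X} from the lemma. We show by induction on $m$ that every $X$-permutation of $[m]$ is good. For $m=1$ take the lines $a_j=0$, $v_j=(1,j)$ in the plane. For $m>1$, the complement of an $X$-permutation is again one, so by (i) we may assume that the first entry to be erased is $m$. What remains is an $X$-permutation of $[m-1]$, and (ii) applies. \qed

\medskip
{\bf Proof} of Lemma~\ref{l:lift}. Let $L_1,\ldots,L_n$ be as in the definition of good.

(i) List the lines backwards. This multiplies all determinants of directions by one common sign, and all heights by one common sign. If the latter is $-1$, replace every $a_j$ by $-a_j$. The $i$th height of a tuple has now become its $(d-i)$th height, as required.

(ii) First we slide the base points along the lines: let $p_j=a_j+\la v_j$. For $j_1<\ldots<j_d$ put
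\[
g_i=\det(p_{j_i},v_{j_1},\ldots,v_{j_{d-1}}),\qquad i\in[d].
\]
The numbers $g_1,\ldots,g_{d-1}$ are the heights of $L_{j_1},\ldots,L_{j_{d-1}}$, so they are independent of $\la$ and come in the order $\si$. The number $g_d$ is an affine function of $\la$. Its slope $\det(v_{j_d},v_{j_1},\ldots,v_{j_{d-1}})$ is non-zero and has the same sign for all of the finitely many $d$ tuples. So when $|\la|$ is large, one sign of $\la$ makes $g_d$ the largest of the $g_i$ in every tuple, and the other sign makes it the smallest. Fix $\la$ so that $g_1,\ldots,g_d$ always come in the desired order, $(\si,d)$ or $(d,\si)$.

Now we tilt. Consider the lines $(P_j,V_j)$ in $\R^{d+1}$, where
\[
P_j=(p_j,0),\qquad V_j=(v_j,K^j).
\]
Expansion along the last row shows that, as $K\to\infty$,
\begin{align*}
K^{-j_d}\det(P_{j_i},V_{j_1},\ldots,V_{j_d})&\to g_i,\\
K^{-j_{d+1}}\det(V_{j_1},\ldots,V_{j_{d+1}})&\to\det(v_{j_1},\ldots,v_{j_d})
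\end{align*}
for increasing tuples of indices. So for large $K$ the heights of every $d$ tuple of new lines are ordered like the $g_i$, and the determinants of the new directions have a common sign. \qed

\bigskip
{\bf Remark.} For $d=5$, ten permutations were left undecided in \cite{BKP}, and none of them was expected to be universal. Six of them are $X$-permutations. Of the other four, $3412$ and $2143$ are universal as well. To see this, for $j\in[n]$ let
\[
t_j=K^j,\quad v_j=(1,t_j,t_j^2,t_j^3,t_j^4),\quad a_j=(0,0,1+j/n,t_j,t_j^2).
\]
Given $j_1<\ldots<j_4$, write $s_i=t_{j_i}$ and $\prod_i(z-s_i)=\sum_k c_kz^k$. By Vandermonde's formula, $h_i$ is a common positive factor times $j_i/n+R_i$, where
\[
R_i=\frac{c_2+c_3s_i+s_i^2}{c_2}=-\frac{c_0+c_1s_i}{c_2s_i^2}.
\]
As $K\to\infty$ we have $|c_k|\sim s_{k+1}\cdots s_4$. The first expression gives $R_1,R_2\to1$ and the second gives $R_3,R_4\to0$. So for large $K$ the type is $3412$, and replacing $a_j$ by $-a_j$ gives $2143$. Thus at least $22$ of the $24$ types are universal in $\R^5$. We have not decided $2413$ and $3142$.

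\section{Continuous families of lines}\label{sec:cont}

A family of lines $L(t)=(a(t),v(t))$, with $t$ in an open interval $I$, is {\sl continuous} if $a(t)$ and $v(t)$ can be chosen to be continuous. It is {\sl universal} of type $\si$ if $L(t_1),\ldots,L(t_{d-1})$ has type $\si$ whenever $t_1<\ldots<t_{d-1}$. Both monotone types occur: take $v(t)=(1,t,\ldots,t^{d-1})$ and $a(t)=\pm(0,\ldots,0,t)$.

\begin{theorem}\label{th:unique}
For every $d\ge3$, the type of a continuous universal family of lines in $\rr$ is the identity or its reverse.
\end{theorem}

For $d=3$ there is nothing to prove. The case $d\ge5$ is \cite[Theorem 10.1]{BKP}, and the case $d=4$ is posed there as a question.

\section{Proof of Theorem~\ref{th:unique}}\label{sec:unique}

In this section ``between'' means strictly between.

\begin{lemma}\label{l:four}
No continuous family of lines in $\R^4$ has the following property.
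\begin{itemize}
\item[$(*)$] If $r<s<t$ and a non-constant affine function is constant on each of $L(r),L(s),L(t)$, then its value on $L(t)$ is between its values on $L(r)$ and $L(s)$.
\end{itemize}
\end{lemma}

{\bf Proof} of Theorem~\ref{th:unique} from the lemma. If the type is not monotone, then some three consecutive heights $h_j,h_{j+1},h_{j+2}$ are not monotone. Reversing the parameter if necessary, we may assume that $h_{j+2}$ is between $h_j$ and $h_{j+1}$. Fix the other $d-4$ parameters so that $t_j<t_{j+1}<t_{j+2}$ can vary in an open interval $J$.

The directions of any $d-1$ lines of the family are independent, since their heights are not all zero. So projecting along the $d-4$ fixed directions turns $L(t)$, $t\in J$, into a continuous family of lines in $\R^4$. A non-constant affine function that is constant on three of these lines pulls back to a function of the form $\al\det(x,v_1,\ldots,v_{d-1})+\be$ with $\al\ne0$. Hence the projected family satisfies $(*)$, contrary to the lemma. \qed

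\bigskip
{\bf Proof} of Lemma~\ref{l:four}. Suppose that $(*)$ holds. It does not depend on the orientations or on the choice of affine coordinates.

\smallskip
{\bf Step 1: coordinates.} Fix two lines $A$ and $B$ of the family, with $A$ before $B$. From now on all parameters are smaller than that of $A$. By $(*)$, no non-constant affine function vanishes on $A$ and $B$ and is constant on $L(r)$. So $A$ and $B$ are not coplanar, and we can choose coordinates with
\[
A=\{(x,0,1,0):x\in\R\},\qquad B=\{(0,x,0,0):x\in\R\}.
\]
For the same reason $x_4$ is not constant on $L(r)$. So we may take
\[
a=(p,q,w,0),\qquad v=(f,g,z,1),
\]
where $p,q,w,f,g,z$ are continuous functions of the parameter.

The function $x_3-z(r)x_4$ takes the values $w(r),1,0$ on $L(r),A,B$. Thus $w<0$. If $z(r)=z(s)$ with $r<s$, the same function takes the values $w(r),w(s),1$ on $L(r),L(s),A$, which contradicts $(*)$. So $z$ is strictly monotone. After changing the sign of $x_4$ if necessary and reparametrizing, we have $z(r)=r$.

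\smallskip
{\bf Step 2: derivatives.} Given $r<s$, choose $\al,\be$ with $f(r)=\al r+\be$ and $f(s)=\al s+\be$. On $L(r),L(s),B$ the function $x_1-\al x_3-\be x_4$ takes the constant values
\[
p(r)-\al w(r),\qquad p(s)-\al w(s),\qquad 0.
\]
By $(*)$ the first two have opposite signs. As $w<0$, the slope $\al=\frac{f(s)-f(r)}{s-r}$ is between $p(r)/w(r)$ and $p(s)/w(s)$. It follows that $f$ is differentiable, and that $f'=p/w$ is continuous and injective.

Repeat this with $g,x_2,A$ in place of $f,x_1,B$. The three values are now $q(r)-\al w(r)$, $q(s)-\al w(s)$, and $-\al$, so $g'=q/(w-1)$ is continuous and injective too. Changing the signs of $x_1$ and $x_2$ if necessary, we may assume that $f'$ and $g'$ are strictly increasing. With $e_2=(0,1,0,0)$ our formulas read
\begin{equation}\label{eq:a}
a=wv'-g'e_2.
\end{equation}

\smallskip
{\bf Step 3: two lines merge.} Fix $r$ and put
\[
F(y)=f(y)-f(r)-f'(r)(y-r),\quad G(y)=g(y)-g(r)-g'(r)(y-r).
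\]
To the right of $r$ the functions $F,G,F',G'$ are positive. We claim that
\begin{equation}\label{eq:key}
\frac{G'(t)}{F'(t)}=\frac{w(t)}{w(t)-1}\cdot\frac{G(t)}{F(t)}\qquad\mbox{for all }t>r.
\end{equation}

For $r<s<t$ let $u_s$ be a unit vector orthogonal to $v(r),v(s),v(t)$. By $(*)$, $u_s\cdot a(t)$ is between $u_s\cdot a(r)$ and $u_s\cdot a(s)$. Let $s\to r$ along a sequence for which $u_s$ converges. The limit $u=(u_1,u_2,u_3,u_4)$ is a unit vector orthogonal to $v(r)$, $v'(r)$, $v(t)$, and $a(t)-a(r)$.

The function $u\cdot v(y)=u_1f(y)+u_2g(y)+u_3y+u_4$ vanishes at $r$ together with its derivative, so it equals $u_1F+u_2G$. In particular $(u_1,u_2)\ne(0,0)$, as otherwise $u=0$. By (\ref{eq:a}) we have $u\cdot a=w(u_1F'+u_2G')-u_2g'$. So orthogonality to $v(t)$ and to $a(t)-a(r)$ says that, at the point $t$,
\[
u_1F+u_2G=0\quad\mbox{and}\quad u_1wF'+u_2(w-1)G'=0.
\]
The determinant of this system must vanish, and this is (\ref{eq:key}).

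\smallskip
{\bf Step 4: the contradiction.} Take any $r_0<t_0$, and choose $\kappa$ so large that $g'-\kappa f'$ is larger at $r_0$ than at $t_0$. Apply Step 3 at a point $r$ where $g'-\kappa f'$ attains its maximum on $[r_0,t_0]$. Then $r<t_0$, and $G'\le\kappa F'$ on $[r,t_0]$. So
\[
M=\sup_{(r,t_0]}\frac{G'}{F'}
\]
is positive and finite. Integrating from $r$ gives $G\le MF$ on $[r,t_0]$. Since $w<0$, the maximum $c$ of $w/(w-1)$ on $[r,t_0]$ satisfies $0<c<1$. Now (\ref{eq:key}) gives $M\le cM$, which is impossible. \qed

\end{document}
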